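# A short convergence proof for high order linearly implicit methods

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dujardin and Lacroix-Violet constructed linearly implicit methods of every order for $u'=N(u)u$ and proved that they converge. We prove their convergence theorem by one short induction, without stage errors, an adapted norm or a separate bootstrap. The proof covers systems and Runge–Kutta methods that are not of collocation type. We also reduce the construction of the methods to a companion matrix, and show that the strong stability hypothesis can be weakened.

## 1. The theorem, and what is new

### The methods

Let $\Omega\subset\mathbb R^d$ be open and let $N:\Omega\to\mathbb R^{d\times d}$ be sufficiently smooth. Let $u$ be a maximal solution of
$$u'=N(u)u$$
on $(T_\star,T^\star)\ni0$. The reader may take $d=1$ throughout.

Fix an $s$-stage Runge–Kutta method $(a_{ij},b_j,c_j)$ with $c_j\in[0,1]$, a matrix $D\in\mathbb R^{s\times s}$ and a vector $\theta\in\mathbb R^s$. For a step $0<h<-T_\star$, put $t_n=nh$. The method of [1] carries an $s$-tuple $\Gamma_n=(\gamma_{n+c_i})_{i}$ of $d\times d$ matrices. Starting from $u_0$ and $\Gamma_{-1}$, it computes

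$$\Gamma_n=D\Gamma_{n-1}+\theta N(u_n),\tag{1}$$
$$u_{n,i}=u_n+h\sum_{j=1}^s a_{ij}\gamma_{n+c_j}u_{n,j}\qquad(1\le i\le s),\tag{2}$$
$$u_{n+1}=u_n+h\sum_{j=1}^s b_j\gamma_{n+c_j}u_{n,j}.\tag{3}$$

The recursion (1) is *strongly stable* if the spectral radius satisfies $\rho(D)<1$. It has *order $p$* if
$$(q(c_i))_i=D\,(q(c_i-1))_i+\theta\,q(0)\quad\text{for every polynomial }q\text{ of degree}<p.\tag{4}$$
For $p=s$, taking $q=1,x,\dots,x^{s-1}$ gives the columns of the Vandermonde identity that defines order $s$ in [1]. As usual, the Runge–Kutta method has order $p$ if its local error is $O(h^{p+1})$, uniformly along compact pieces of a solution of a smooth equation $y'=f(t,y)$.

Define the exact coefficients and the errors by
$$g(t)=N(u(t)),\qquad G(t)=(g(t+c_ih))_i,\qquad e_n=u_n-u(t_n),\qquad P_n=\Gamma_n-G(t_n).$$
We write $|\cdot|$ for the Euclidean norm of a vector, the operator norm of a $d\times d$ matrix, and the largest norm of an entry of an $s$-tuple. We write $\|D\|$ for the largest absolute row sum of $D$, so that $|D\Gamma|\le\|D\|\,|\Gamma|$.

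### Previous results

The main result of [1] is the following (Theorem 9 in the arXiv version).

**Theorem A (Dujardin and Lacroix-Violet).** *Let $d=1$. Suppose that the Runge–Kutta method is a collocation method of order $s$, and that (1) is strongly stable and of order $s$. Fix $T\in(0,T^\star)$ and $r>0$ such that $V=u([0,T])+[-r,r]\subset\Omega$. Let $M=\max_{[0,T]}|g|$, and fix $m>0$ with $M+m>\max_V|N|$.*

*There are $C,h_0>0$ with the following property. Suppose that $0<h<h_0$, $u_0\in\Omega$, $\Gamma_{-1}\in N(V)^s$, and*
$$\mathrm e^{CT}\big(|e_0|+C(|P_{-1}|+h_0^s)\big)<r,\qquad C\mathrm e^{CT}\big(|e_0|+|P_{-1}|+h_0^s\big)<m.\tag{5}$$
*Then (2) is uniquely solvable whenever $t_{n-1}\le T$, and for $0\le t_n\le T$,*
$$|\Gamma_{n-1}|\le M+m,\qquad \max_{0\le k\le n}|e_k|\le \mathrm e^{Ct_n}\big[|e_0|+C(|P_{-1}|+h^s)\big].$$

Here $h_0$ is small enough that (5) holds when $e_0=0$ and $P_{-1}=0$.

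The proof in [1] estimates three defects and builds a norm in which $D$ is a contraction. It then combines three error recursions, for (1), (2) and (3), and derives a discrete Gronwall estimate for a running maximum. This is done under three a priori hypotheses, which a second part of the proof verifies.

I know of no simpler proof in the literature. The extension to PDEs in [2] assumes strong stability and uses the same defects, error sequences and adapted norm. For related schemes, Sato, Miyatake and Butcher [3] treat a step with prescribed coefficients as a Runge–Kutta step for a linear equation. They obtain a local error bound, assuming that the coefficients are accurate. That bound does not address the feedback of errors through (1).

### What is new

The main contribution is a shorter proof of Theorem A. We prove the following stronger statement.

**Theorem 1.** *Suppose that the Runge–Kutta method and the recursion (1) both have order $p\ge1$, and that $\rho(D)<1$. For each $T\in(0,T^\star)$ there are $C,\varepsilon_0>0$ with the following property. If*
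$$\varepsilon:=|e_0|+|P_{-1}|+h^p\le\varepsilon_0,$$
*then for $0\le t_n\le T$ we have $u_n\in\Omega$, the system (2) is uniquely solvable, and*
$$|e_n|\le \mathrm e^{Ct_n}\varepsilon,\qquad |P_n|\le C\mathrm e^{Ct_n}\varepsilon.$$

Two observations shorten the proof.

1. Equations (2)–(3) say that $u_{n+1}=K(h\Gamma_n)u_n$ for one fixed smooth function $K$. The stages therefore need not appear in the error analysis. Lipschitz continuity of $K$ is the only stability property of the Runge–Kutta step that we need.
2. The desired bound $\mathrm e^{Ct_n}\varepsilon$ increases with $n$, so it controls all past inputs of (1) at once. This bounds $\Gamma_n$ before the next step is taken. Solvability and the error estimate then follow from the same induction.

Section 2 proves Theorem 1 and deduces Theorem A, using no result of [1]. Sections 3 and 4 are supplements. The first constructs methods of every order, with a closed formula for $\theta$. The second extends convergence to every power-bounded $D$ that does not have the eigenvalue $1$.

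The tools are classical. The function $K$ is the one used to define AN-stability by Burrage and Butcher [4], and the comparison with a linear equation is as in [3]. Section 3 uses the companion matrix argument for pole placement in control theory. The summation by parts in Section 4 is in the spirit of Skeel's quasi-consistency [5].

## 2. The proof

### Proof of Theorem 1

**Step 1: eliminate the stages.** Put $z=h\Gamma_n$. The linear system (2) has matrix $I-(a_{ij}z_j)_{i,j}$, which is the identity at $z=0$. It therefore has a smooth inverse on some closed ball $|z|\le\delta$. Solving (2) and substituting into (3) gives
$$u_{n+1}=K(h\Gamma_n)\,u_n\qquad\text{whenever }h|\Gamma_n|\le\delta.\tag{6}$$
The function $K$ depends only on the Runge–Kutta coefficients and satisfies $K(0)=I$. It is smooth on the ball, so for some constant $B$,
$$|K(z)-K(z')|\le B|z-z'|\qquad(|z|,|z'|\le\delta).\tag{7}$$

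**Step 2: the local errors.** In this step $t\in[0,T]$ and $h$ is small. We enlarge $B$ finitely many times, independently of $t$, $h$ and the starting values. To begin with, arrange that $|u(t)|\le B$ and $|G(t)|+1\le B$.

The function $u$ solves the linear equation $y'=g(t)y$. One Runge–Kutta step for this equation, started at $(t,u(t))$, gives $K(hG(t))u(t)$. By the definition of order $p$,
$$|K(hG(t))u(t)-u(t+h)|\le Bh^{p+1}.\tag{8}$$

Choose $r_0>0$ such that $u(t)+v\in\Omega$ for all $t\in[0,T]$ and $|v|\le r_0$. For such $t$ and $v$, put
$$F(t,v)=DG(t-h)+\theta N(u(t)+v)-G(t).$$
On $[-1,1]$, the function $x\mapsto g(t+xh)$ differs by $O(h^p)$ from its Taylor polynomial of degree $p-1$. Hence (4) gives $F(t,0)=O(h^p)$. By the mean value inequality for $N$,
$$|F(t,v)|\le B(|v|+h^p).\tag{9}$$

**Step 3: the induction.** Set
$$\beta=2B\sum_{k\ge0}\|D^k\|,\qquad C=B^2(\beta+2),\qquad E_n=\mathrm e^{Ct_n}\varepsilon.$$
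The series converges because $\rho(D)<1$. Since $h^p\le\varepsilon$, we can choose $\varepsilon_0$ so small that $\varepsilon\le\varepsilon_0$ implies the bounds of Step 2, as well as
$$hB\le\delta,\qquad \mathrm e^{CT}\varepsilon\le\min(r_0,1/\beta).$$

Let $t_n\le T$. Suppose that $u_0,\dots,u_n$ are defined and that $|e_k|\le E_k$ for $0\le k\le n$. This is true for $n=0$.

For these $k$ we have $|e_k|\le r_0$, so $u_k\in\Omega$. Equation (1) reads $P_k=DP_{k-1}+F_k$, where $F_k=F(t_k,e_k)$. Thus
$$P_n=D^{n+1}P_{-1}+\sum_{k=0}^nD^{n-k}F_k.\tag{10}$$
By (9) and the definition of $\varepsilon$, each of $P_{-1},F_0,\dots,F_n$ has norm at most $2BE_n$. Therefore
$$|P_n|\le\beta E_n.\tag{11}$$

In particular $|P_n|\le1$, so $|\Gamma_n|\le B$. Hence (2) is uniquely solvable, and (6) gives
$$
\begin{aligned}
e_{n+1}-e_n={}&\big[K(h\Gamma_n)-K(0)\big]e_n+\big[K(h\Gamma_n)-K(hG(t_n))\big]u(t_n)\\
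&+\big[K(hG(t_n))u(t_n)-u(t_{n+1})\big].
\end{aligned}
$$
By (7), (8) and (11),
$$|e_{n+1}-e_n|\le(B^2+B^2\beta+B)\,hE_n\le ChE_n\le E_{n+1}-E_n.\tag{12}$$
So $|e_{n+1}|\le E_{n+1}$, which completes the induction. The bound on $P_n$ follows from (11), since $\beta\le C$. ∎

**Remark.** The order of the Runge–Kutta method is a hypothesis of Theorem A, but for collocation methods (8) is also quick to check. The numbers $(a_{ij})_j$ and $(b_j)_j$ are quadrature weights on $[0,c_i]$ and $[0,1]$ that are exact for polynomials of degree $<s$. The function $x\mapsto hu'(t+xh)$ is such a polynomial up to $O(h^{s+1})$. So $u(t)$, $u(t+c_ih)$ and $u(t+h)$ satisfy (2)–(3), with coefficients $G(t)$, up to $O(h^{s+1})$. The inverse in Step 1 is bounded, so (8) holds with $p=s$.

### Proof of Theorem A

Apply Theorem 1 with $p=s$ and a final time $T'\in(T,T^\star)$. Enlarge $C$ so that $C\ge\max(1,m/\varepsilon_0)$. Choose $0<h_0<\min(T'-T,-T_\star)$ with $C\mathrm e^{CT}h_0^s<\min(r,m)$.

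The second inequality in (5) gives $\varepsilon<\varepsilon_0$, so Theorem 1 applies. If $t_{n-1}\le T$, then $t_n\le T'$, and (2) is uniquely solvable. The error bound follows from $\max_{k\le n}|e_k|\le \mathrm e^{Ct_n}\varepsilon$ and $C\ge1$.

If $n\ge1$ and $t_n\le T$, all the times $t_{n-1}+c_ih$ lie in $[0,T]$. Hence
$$|\Gamma_{n-1}|\le M+|P_{n-1}|\le M+C\mathrm e^{CT}\varepsilon<M+m.$$
For $n=0$, this bound holds because $\Gamma_{-1}\in N(V)^s$. ∎

Theorem 1 also covers the methods of [1] for $u'=Lu+N(u)u$, where $L$ is a constant matrix. Indeed, (4) with $q=1$ shows that (1) is preserved when $L$ is added to $N$ and to every $\gamma_{n+c_i}$. The constants then depend on $L$, so this gives no stiff or PDE estimate.

## 3. Methods of every order

Theorem 5 of [1] shows that the spectrum of $D$ can be prescribed, provided the eigenvalues are distinct and different from $1$. Its proof computes eigenvectors and solves a further linear system. In a binomial basis, neither this computation nor the restrictions are needed.

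**Proposition 2.** *Let $c_1,\dots,c_s$ be distinct, and let $\lambda_1,\dots,\lambda_s\in\mathbb C$ be arbitrary. There is exactly one complex pair $(D,\theta)$ of order $s$ such that $D$ has these eigenvalues, counted with multiplicity. It satisfies*
$$\theta_i=\sum_{k=1}^s\sigma_k\binom{c_i-1}{k-1},$$
*where $\sigma_k$ is the $k$-th elementary symmetric function of $1-\lambda_1,\dots,1-\lambda_s$. The pair is real if the list of eigenvalues is invariant under conjugation.*

*Proof.* Since the nodes are distinct, the vectors $w_k=\big(\binom{c_i-1}{k-1}\big)_i$, $1\le k\le s$, form a basis of $\mathbb C^s$. Write $\theta=\sum_k y_kw_k$. Test (4) on the basis polynomials $q(x)=\binom{x}{k-1}$. By Pascal's rule, order $s$ is equivalent to
$$(D-I)w_1=-\theta,\qquad (D-I)w_k=w_{k-1}\quad(2\le k\le s).$$
Thus each $\theta$ determines exactly one $D$. In the basis $(w_k)$, the map $D-I$ is a companion matrix, with characteristic polynomial
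$$\mu^s+y_1\mu^{s-1}+\dots+y_s.$$
This equals $\prod_j(\mu+1-\lambda_j)$ exactly when $y_k=\sigma_k$ for all $k$. If the list is invariant under conjugation, the $\sigma_k$ are real, and so are $\theta$ and $D$. ∎

Take any distinct nodes in $[0,1]$, their collocation method, and any $\lambda_j\in(-1,1)$. Proposition 2 and Theorem 1 then give a convergent linearly implicit method of order $s$, for every $s$.

For example, let $c=(0,\frac13,\frac23,1)$ and $\lambda=(0,\frac14,\frac12,\frac34)$. Then $\sigma=(\frac52,\frac{35}{16},\frac{25}{32},\frac3{32})$ and $\theta=(1,\frac{1235}{864},\frac{833}{432},\frac52)$. This is the fourth order method of [1].

## 4. Weakening strong stability

In [1], the recursion (1) is called *stable* if $\sup_k\|D^k\|<\infty$, but convergence is proved only when $\rho(D)<1$. Our proof uses $\rho(D)<1$ only to pass from (10) to (11). A summation by parts can replace that step.

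**Theorem 3.** *Theorem 1 remains true if the hypothesis $\rho(D)<1$ is replaced by the following: $\sup_k\|D^k\|<\infty$, and $1$ is not an eigenvalue of $D$.*

*Proof.* The sums $S_j=I+D+\dots+D^j=(I-D)^{-1}(I-D^{j+1})$ are bounded. Also,
$$\partial_tF(t,v)=\big[DG'(t-h)+\theta g'(t)-G'(t)\big]+\theta\,\big(N'(u(t)+v)-N'(u(t))\big)u'(t).$$
The term in square brackets is $O(h^p)$, by the Taylor argument of Step 2 applied to $g'$. So we can enlarge $B$ to ensure that
$$\|D^j\|\le B,\qquad\|S_j\|\le B,\qquad|\partial_vF|\le B,\qquad|\partial_tF(t,v)|\le B(|v|+h^p).$$

Run Step 3 with $\beta=B+B^2(1+2T)$. At step $n$, the earlier instances of (12) give $|e_k-e_{k-1}|\le E_k-E_{k-1}$ for $1\le k\le n$. Hence
$$|F_0|\le BE_0,\qquad |F_k-F_{k-1}|\le B(E_k-E_{k-1})+2BhE_n\quad(1\le k\le n).$$
The right-hand sides add up to at most $B(1+2T)E_n$. Summing (10) by parts gives
$$P_n=D^{n+1}P_{-1}+S_nF_0+\sum_{k=1}^nS_{n-k}(F_k-F_{k-1}).$$
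Therefore $|P_n|\le\beta E_n$. This is (11), and the rest of the proof is unchanged. ∎

Besse's relaxation scheme [6] has $s=1$, $c_1=a_{11}=\frac12$, $b_1=1$, $D=-1$ and $\theta=2$, so Theorem A does not apply to it. It satisfies (4) with $p=2$, and the midpoint rule has order $2$. Theorem 3 therefore gives its second order convergence for ODEs. For this particular scheme, second order convergence is already known in harder PDE settings [7, 8].

The condition on the eigenvalue $1$ cannot simply be dropped. The choice $s=1$, $D=1$, $\theta=0$ is stable and has order $1$, but it keeps $\Gamma_n$ constant. The method then integrates a linear equation with a frozen coefficient, and it fails to converge for $u'=-u^2$, $u(0)=1$.
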